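# Distributed 1-respecting cuts by rounding the Euler tour

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanongkai (2014) proved that a CONGEST network can compute all cuts that cross a given spanning tree exactly once in $\tilde O(\sqrt n+D)$ rounds. We give a short proof that uses no lowest common ancestors and no subtree sums. Its only imported algorithmic tool is pipelining on a breadth-first search tree. Subtrees are intervals of the Euler tour. Rounding their endpoints to multiples of about $\sqrt n$ leaves only about $\sqrt n$ distinct intervals, whose cuts we evaluate globally. The rounding errors are short telescoping sums along the tour. An optional refinement gives $O(\sqrt n+D)$ rounds deterministically.

## 1. Introduction

The network is a connected graph $G=(V,E)$ with $n\ge2$ nodes and hop diameter $D$. Node IDs and the positive integer edge weights $w$ are *words*, meaning strings of $O(\log n)$ bits. In each synchronous round, every node may send one word to each neighbour. Local computation is free. This is the CONGEST model.

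We are given a spanning tree $T$ with root $r$. Each node knows the weights of its incident edges, which of these edges lie in $T$, and whether it is the root. Let $v^\downarrow$ be the set of descendants of $v$, including $v$. Let $C(X)$ be the total weight of the edges with exactly one end in $X$.

The following is the main theorem of [N14] (Theorem 2.1 there), including the strengthening stated after it.

**Theorem 1.** *There is a deterministic $\tilde O(\sqrt n+D)$-round algorithm after which every node $v$ knows $C(v^\downarrow)$. Every node also learns $c^*=\min_{v\ne r}C(v^\downarrow)$, a node attaining this minimum, and its own side of that cut.*

### Previous proofs

**Nanongkai [N14] and Nanongkai–Su [NS14]** use Karger's formula [K00]. It expresses $C(v^\downarrow)$ by subtree sums, once the weight of every edge has been delivered to the lowest common ancestor (LCA) of its ends. They split $T$ into fragments with the Kutten–Peleg algorithm [KP98] and build two auxiliary trees. They then find LCAs in three cases and deliver the weights in two cases. Their bound, $O(\sqrt n\log^*n+D)$, is the best stated bound we know of for general networks.

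**Ghaffari and Zuzic [GZ22, Theorem 18]** give the shortest later proof we know of. It also delivers weights to LCAs, using heavy-light labels and subtree sums of associative arrays. It relies on deterministic heavy-light decomposition and subtree sums in the Minor-Aggregation model, and on the simulation of that model by low-congestion shortcuts. That machinery also gives faster algorithms on special networks, which we do not address.

Su [Su14] gives a sampling method, but it is only approximate. Dory, Efron, Mukhopadhyay and Nanongkai [DEMN21] solve the harder problem of exact weighted minimum cut in $\tilde O(\sqrt n+D)$ rounds. They use the values in Theorem 1 as an ingredient.

### What is new

The main work in the two proofs above is finding LCAs and sending weights to them without congestion. Our proof removes both tasks. It uses one property of subtrees: their tour intervals are nested or disjoint.

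| | [N14, NS14] | [GZ22] | This paper |
|---|---|---|---|
| Structure built | fragments and two auxiliary trees | heavy-light decomposition | a numbered ring |
| Finding LCAs | three cases | heavy-light labels | not needed |
| Sending weights to LCAs | two cases | sums of associative arrays | not needed |
| Machinery beyond BFS pipelining | Kutten–Peleg partition | Minor-Aggregation tree primitives and their simulation | none |

Section 2 is the entire proof of Theorem 1, including the numbering of the ring. It gives $O(\sqrt{n\log n}+D)$ rounds. The remaining sections are supplements. Section 3 improves the bound to $O(\sqrt n+D)$, and Section 4 derives the minimum-cut consequences as in [N14].

Several ingredients are known. The Euler tour technique is due to Tarjan and Vishkin [TV85]. Tour intervals are used for cuts in [CQ17], and the tour is numbered and divided into blocks distributively in [EFN20]. Our numbering uses the ruling-set procedure of [AGLP89]. Updating a cut one vertex at a time appears in [K00, §5.1], and rounding to blocks is the folklore square-root method for range queries. What we believe to be new is the observation that rounding the subtree intervals replaces the whole LCA computation.

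## 2. Proof of Theorem 1

### Pipelining

In $O(D)$ rounds we build a BFS tree from $r$ and tell all nodes $n$, the depth of this tree, and the ID length. Textbook pipelining on the BFS tree [P00] performs either of the following in $O(M+D)$ rounds, and makes the result known to all nodes.

* **Sums.** Compute $M$ sums or minima, each with one word-sized term per node.
* **Union.** Compute the union of sets of words held by the nodes, if this union has at most $M$ elements.

For the union, each node repeatedly sends its parent the smallest word that it knows and has not yet sent. By induction on $h+j$, a node of height $h$ sends the $j$-th smallest word of the union by round $h+j$, if that word occurs in its BFS subtree. The root then broadcasts the result.

### The ring

Replace each edge of $T$ by two opposite arcs, called *slots*. The slot $(u,v)$ is hosted by $u$, and its ID is the ordered pair of node IDs. Each node $v$ fixes a cyclic order of its tree neighbours. The successor of $(u,v)$ is $(v,u')$, where $u'$ follows $u$ in this order.

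Following successors traces a depth-first traversal of $T$. Thus the $N=2n-2$ slots form one ring, the Euler tour. Each tree edge carries two links of the ring, so a round of communication on the ring costs $O(1)$ rounds in $G$.

The root chooses one of its slots to be slot $0$. This determines a numbering $0,\dots,N-1$ along the ring. Write $x_p$ for the host of slot $p$. Fix an integer $k$ with $1\le k\le n$, to be chosen at the end.

### Step 1. Every slot learns its number

Let slot IDs have $B=O(\log n)$ bits. Start with all slots marked, and run phases $i=1,\dots,B$. In phase $i$, every marked slot whose $i$-th bit is $0$ sends a signal $k$ steps in both directions. Every marked slot whose $i$-th bit is $1$ becomes unmarked if it receives a signal.

Two slots within distance $k$ differ in some bit, so they cannot both survive. Hence at most $N/k$ marks remain. A slot loses its mark only to a slot within distance $k$ that stays marked in that phase. Hence the distance from any slot to the nearest mark grows by at most $k$ per phase, and the final gaps between marks are $O(kB)$.

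Mark slot $0$ as well. Each marked slot sends its ID and a step counter forward to the next marked slot. Use a union to publish the resulting triples (sender, receiver, distance), together with the ID of slot $0$. Everyone can now compute the numbers of the marked slots. Each unmarked slot obtains its number from the ID and counter that passed through it.

This step takes $O(k\log n+n/k+D)$ rounds.

### The identity

For each node $v$, let $a_v$ be the number of its first slot and $b_v-1$ the number of its last slot. For $v\ne r$, the slots hosted in $v^\downarrow$ are exactly those in $[a_v,b_v)$. So these intervals are pairwise nested or disjoint, and
$$v^\downarrow=\{u: a_v\le a_u<b_v\}.$$

For $0\le p,q\le N$, define
$$S(p,q)=\{u:\min(p,q)\le a_u<\max(p,q)\},\qquad f(p,q)=C(S(p,q)).$$
Then $f$ is symmetric, and each $v\ne r$ wants to learn $f(a_v,b_v)$. The root already knows $C(r^\downarrow)=0$.

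In one round, every node $u$ sends $a_u$ to its neighbours in $G$. From then on, given any $p$ and $q$, a node can tell which of its incident edges cross the cut $S(p,q)$.

The sets $S(p+1,q)$ and $S(p,q)$ differ at most in the node $x_p$, so their cuts differ only in edges incident to $x_p$. Therefore **the host $x_p$, given $q$, can compute by itself the difference**
$$g_p(q)=f(p+1,q)-f(p,q).$$

Write $\bar p=k\lfloor p/k\rfloor$. Telescoping in one argument and then the other gives
$$\boxed{\,f(a,b)=f(\bar a,\bar b)+\sum_{p=\bar a}^{a-1}g_p(b)+\sum_{p=\bar b}^{b-1}g_p(\bar a).\,}\tag{1}$$

It remains to give each $v\ne r$ the three terms on the right for $(a,b)=(a_v,b_v)$.

### Step 2. The rounded term

If $\bar a_v=\bar b_v$, this term is zero. We claim that **there are fewer than $2N/k$ distinct pairs $(\bar a_v,\bar b_v)$ with $\bar a_v<\bar b_v$.**

Rounding is monotone, so the intervals $[\bar a_v,\bar b_v)$ are still pairwise nested or disjoint. Each is a union of some of the $m=\lfloor N/k\rfloor$ blocks $[ik,(i+1)k)$. The distinct nonempty intervals, together with the blocks, form a forest under inclusion. This forest has $m$ leaves, and every other vertex has at least two children. It therefore has fewer than $2m$ vertices, which proves the claim.

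Publish these pairs by a union. For each pair $(p,q)$, compute $f(p,q)$ as one global sum: each node of $S(p,q)$ contributes the weight of its edges leaving $S(p,q)$, and the other nodes contribute zero.

This step takes $O(n/k+D)$ rounds.

### Step 3. The two sums

Each $v\ne r$ places a token on its slot $a_v$. The token carries $a_v$, $b_v$ and a running total, initially zero. All tokens move backward around the ring in lockstep for $k-1$ steps. When the token of $v$ is at a slot $p\in[\bar a_v,a_v)$, the host adds $g_p(b_v)$ to its total. The tokens then move $k-1$ steps forward, unchanged, and each brings the first sum in (1) back to its owner. The tokens start at distinct slots and move together, so they never collide.

The second sum is computed in the same way. The token of $v$ starts at its slot $b_v-1$ and collects $g_p(\bar a_v)$ at the slots $p\in[\bar b_v,b_v)$.

This step takes $O(k)$ rounds.

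### Conclusion

By (1), every node $v$ now knows $C(v^\downarrow)$. One global minimum over the tuples $(C(v^\downarrow),\mathrm{ID}(v),a_v,b_v)$, for $v\ne r$, announces $c^*$ and a minimiser $v$. Each node $u$ finds its side by testing whether $a_v\le a_u<b_v$.

All integers sent have absolute value $n^{O(1)}$. Each step has a time bound known to all nodes, so the steps can be run one after another. The total number of rounds is
$$O(k\log n+n/k+D).$$
Taking $k=\lceil\sqrt{n/\log_2 n}\,\rceil$ gives $O(\sqrt{n\log n}+D)$. ∎

## 3. Supplement: removing the logarithm

The only logarithm above comes from choosing the marks in Step 1. A different choice removes it, and so also improves on the bound of [NS14].

**Theorem 2.** *The task in Theorem 1 can be solved deterministically in $O(\sqrt n+D)$ rounds.*

We mark window minima, as in winnowing [SWA03]. The order is taken from a small family in the style of [BCFM00]. It is selected by conditional expectations with many candidates tested at once, as in [CPS17]. Unlike Section 2, this proof uses exhaustive local search, which the model permits.

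*Proof.* Assume $n\ge3$ and put $k=\lceil\sqrt n\,\rceil$, so that $2k-1\le N$. It suffices to mark $O(n/k)$ slots with gaps $O(k)$, in $O(k+D)$ rounds. The rest of Section 2 then takes $O(k+n/k+D)$ rounds.

Let $U=2^B=n^{O(1)}$ be the number of possible slot IDs. Say that a linear order on these IDs *marks* a slot if that slot is least among the $k$ consecutive slots starting at it, or least among the $k$ consecutive slots ending at it. Among any $2k-1$ consecutive slots, the least has at least $k-1$ of the others on one side, so it is marked. Thus every order gives gaps $O(k)$. We need an order that gives few marks.

Let $M$ be the least power of $k$ exceeding $3k^2\ln U$. Then $M=k^{O(1)}$. There is a list of $M$ orders with the following property:

> For every set $W$ of $k$ IDs and every $z\in W$, at most $2M/k$ of the orders make $z$ least in $W$.

To see this, choose the orders independently and uniformly at random. By Chernoff's bound, a fixed pair $(W,z)$ violates the property with probability at most $e^{-M/(3k)}<U^{-k}$. There are at most $U^k$ pairs, so a suitable list exists. All nodes compute the lexicographically first such list, without communication.

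Each slot is marked by at most $4M/k$ orders in the list. The average number of marks per order is therefore at most $4N/k$.

In $O(k)$ rounds, each slot learns the IDs in its two windows, and hence which orders mark it. Split the list into $k$ equal parts. Use $k$ global sums to find the total number of marks made by each part, and keep the first part with the smallest total. This takes $O(k+D)$ rounds and does not increase the average. After $\log_kM=O(1)$ repetitions a single order remains, and it marks at most $4N/k$ slots. ∎

## 4. Supplement: minimum cut

For completeness we derive the minimum-cut results of [N14]. This reduction is the one used there, with the same three external results. None of them is used in Theorem 1 or Theorem 2.

Let $\lambda$ be the minimum cut value. Regard an edge of weight $w$ as $w$ parallel unit edges, so that there are $n^{O(1)}$ unit edges. A *greedy packing* is a sequence of spanning trees, each of which is a minimum spanning tree for the current loads. The load of a unit edge is the number of earlier trees containing it.

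* **Kutten–Peleg [KP98].** A minimum spanning tree can be computed deterministically in $O(\sqrt n\log^*n+D)$ rounds.
* **Thorup [T07, Theorem 9].** There is a bound $\tau(L)=\mathrm{poly}(L,\log n)$ with the following property. In a connected multigraph with $n^{O(1)}$ edges and minimum cut at most $L$, every greedy packing of $\tau(L)$ trees contains a tree with exactly one edge in some minimum cut.
* **Karger [K99].** For every $d>0$ there is a constant $c\ge2$ with the following property. Let $0<\epsilon<1$, and keep each unit edge independently with probability $s\ge s_0=\min\{1,\,c\ln n/(\epsilon^2\lambda)\}$. With probability $1-O(n^{-d})$, every sampled cut has value within a factor $1\pm\epsilon$ of $s$ times its original value.

**Corollary 3.** *A minimum cut can be found deterministically in $\tilde O((\sqrt n+D)\,\mathrm{poly}(\lambda))$ rounds. A $(1+\epsilon)$-approximate minimum cut can be found with high probability in $\tilde O((\sqrt n+D)\,\mathrm{poly}(1/\epsilon))$ rounds.*

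*Proof.* Elect a leader in $O(D)$ rounds [P90] and use it as the root of every tree.

For the exact result, try $L=1,2,4,\dots$. For each $L$, greedily pack $\tau(L)$ trees and apply Theorem 1 to each. Stop when the best cut found has value at most $L$. At that point $\lambda\le L$, so Thorup's theorem shows that this cut is minimum. The same theorem shows that we stop at the first $L\ge\lambda$.

For the approximation, put $L=\lceil4c\epsilon^{-2}\ln n\rceil$. Try each of the $O(\log n)$ probabilities $s=1,\frac12,\frac14,\dots$ that are at least $1/w(E)$. For each, sample the unit edges and greedily pack $\tau(L)$ trees in the sample, communicating over $G$. Give edges with no sampled copy a cost above all loads, so that a spanning tree of $G$ is obtained even if the sample is disconnected. Apply Theorem 1 to every tree with the original weights, and output the best cut found.

One trial has $s_0\le s<2s_0$. With high probability its sample preserves all cuts as in Karger's theorem, so it is connected and has minimum cut at most $(1+\epsilon)s\lambda\le L$. By Thorup's theorem, a minimum cut of this sample is among the candidates. Its original weight is at most $\frac{1+\epsilon}{1-\epsilon}\lambda$. Rescaling $\epsilon$ completes the proof. ∎
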